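\documentclass{amsart}
\usepackage{amssymb,bm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\x}{\bm{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\isProp}{\mathsf{isProp}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\Gel}{\mathsf{Gel}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\supp}{\mathrm{supp}}
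\renewcommand{\phi}{\varphi}

\title{The Logical Strength of Internal Parametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parametricity, cubical type theory, Kripke logical relations, intermediate logics}

\begin{document}

\begin{abstract}
Internally parametric type theories provide relations of a fixed arity and allow these to be iterated. Cavallo and Harper conjectured that iteration makes every arity above two redundant. We refute the conjecture and determine what iteration does provide. Parametric cubical type theory proves the parametricity principle for Kripke relations over a finite rooted poset, stated for second-order propositional sentences, exactly when the poset is a product of the shapes of its intervals. Thus the arities are mutually independent, and all of them together do not yield step-indexed relations with three steps. We also identify the greatest set of propositional laws consistent with each theory; in the binary case it is the logic of chequered sets. Finally, we show that no structural interval supports relativity.
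\end{abstract}

\maketitle

\section*{Introduction}

A polymorphic program cannot inspect the types it is given, and logical relations turn that restriction into theorems. Reynolds used binary relations~\cite{Rey83}, as did Wadler for his free theorems~\cite{Wad89}. But the method has many forms. Ternary relations detect the absence of parallel-or~\cite{Sie92}, Kripke relations characterize $\lambda$-definability~\cite{JT93}, and step-indexed relations handle recursion~\cite{AM01}. While parametricity remains a metatheorem, we may pick whichever form suits the problem at hand.

\emph{Internal} parametricity asks us to choose once. Bernardy, Coquand, and Moulin choose predicates~\cite{BCM15}. Cavallo and Harper choose binary relations, which they combine with the equality of cubical type theory~\cite{CH21}. In their theory, a type that varies over a \emph{bridge interval} is a relation between its two endpoints.

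In exchange for fixing the arity, we gain \emph{iteration}. A type that depends on $n$ bridge variables relates the $2^n$ corners of a cube. On this basis, Cavallo and Harper conjecture that binary internal parametricity is stronger than the unary kind, and that higher arities add nothing to it~\cite[\S7.1]{CH21}. If they were right, the choice of arity would be harmless and the binary theory canonical. We show that the choice matters, and we determine what each choice buys.

\subsection*{A free theorem that needs three endpoints}

Write $\Dec(B) \coloneqq \lnot B + \lnot\lnot B$. For $k \ge 2$, consider the following type.
\[
W_k \coloneqq (A_1,\dots,A_k,B : \U) \to \Big(\prod_{i<j} \lnot(A_i \times A_j)\Big) \to \Big(\prod_i (\lnot A_i \to \Dec(B))\Big) \to \Dec(B)
\]
The type $W_2$ is logically equivalent to the weak excluded middle, which Cavallo and Harper refute. An element of $W_3$ is a majority vote. It has three advisers, at most one of whom is unreliable, and it must return the answer that the reliable ones give. No program does this, because a program can consult an adviser only after proving that adviser reliable. A ternary relation makes the argument precise: we let a different adviser fail at each of three endpoints.

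Why can we not use three corners of a square? The square also has edges. Each edge has only two endpoints, so some adviser is reliable along the whole edge, and the answer is constant there. As the edges connect all the corners, the answer is constant everywhere. The same happens in every dimension. We will see that $W_3$ is in fact \emph{inhabited} in Cavallo and Harper's presheaf model.

\subsection*{Shapes of logical relations}

To go beyond one counterexample, we need a way to name forms of logical relation. A \emph{shape} is a finite poset with a least element, its \emph{root}. Relations of arity $k$ have the shape of the \emph{fork} $F_k$, which consists of a root below $k$ incomparable points. A chain is the shape of a step-indexed predicate, and a general shape is a Kripke frame.

Each shape $P$ has a parametricity principle $\Par(P)$, which says that a true sentence remains true when it is interpreted over $P$. Iteration multiplies shapes, so a square has the shape $F_2 \times F_2$. The question is whether a type theory can obtain any principles besides those it gets by multiplication.

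\subsection*{Contributions}

Let $\T_K$ be parametric cubical type theory with one bridge interval for each arity in a set $K$. The theory of Cavallo and Harper is $\T_{\{2\}}$.

First, we prove that $\T_K$ derives $\Par(P)$ if and only if $P$ is a product of forks with arities in $K$ (Theorem~\ref{thm:main}). The classification persists when we add the principles for any further shapes as axioms. In particular, no arity is derivable from the others. The ternary theory proves theorems of ordinary type theory that the binary theory does not, and, less expectedly, so does the unary theory. No finite stock of shapes is complete.

Second, we find the exact amount of classical propositional logic that parametricity tolerates (Theorem~\ref{thm:logic}). Each theory has a greatest consistent set of propositional laws, and it refutes every law outside that set. For $\T_{\{2\}}$ this set is $\mathsf{Cheq}$, the logic of chequered subsets of Euclidean space~\cite{BBG03,Lit04}. This is the sharp form of the refutation of the weak excluded middle in~\cite{CH21}.

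Third, we settle the other design question raised in~\cite{CH21}. A structural interval cannot support a universe whose bridges are relations, provided the universe contains the propositions (Theorem~\ref{thm:structural}).

The results have two limits. We state $\Par(P)$ only for second-order propositional sentences. This strengthens the underivability results, but our derivability results do not cover free theorems at other types. Also, the classification concerns the formal system of~\cite{CH21}, and our model allows no higher inductive types in the lowest universe. The refutation of the conjecture (Theorem~\ref{thm:vote}) is free of both limits.

\subsection*{Outline}

Section~\ref{sec:theory} fixes the theories and studies bridges of propositions. Section~\ref{sec:kripke} defines the principles $\Par(P)$ and derives them for products of forks. Section~\ref{sec:model} constructs the models, and Section~\ref{sec:class} proves the classification. Section~\ref{sec:structural} treats structural intervals. We close with related and future work in Section~\ref{sec:related}.

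\section{Parametric type theory with many arities}\label{sec:theory}

\subsection{The theories}

Fix a set $K$ of positive integers. We let $\T_K$ be the formal parametric cubical type theory of~\cite[\S5]{CH21}, with one affine bridge interval for each $k \in K$. The interval of arity $k$ has endpoints $1,\dots,k$. Its rules are those of~\cite{CH21}, with $k$ endpoint arguments in place of two, and variables of different intervals may be exchanged.

The universes $\U_0, \U_1,\dots$ contain the empty, unit, and natural number types. They are closed under sums, dependent functions and pairs, and $\Path$-, $\mathsf{V}$-, $\Bridge$-, and $\Gel$-types. An \emph{ordinary} type is a closed type that mentions no bridge constructs.

For the rest of this section, $\x$ is a bridge variable of arity $k$ and $\e$ ranges over its endpoints. We write $A_\e$ for $A[\e/\x]$. We use three facts about bridges, whose derivations in~\cite[\S\S2.3--2.4]{CH21} do not depend on $k$.
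\begin{enumerate}
\item[(B1)] To give a bridge over $\x.(a:A) \to B$ with endpoints $f_1,\dots,f_k$, it suffices to send each $\vec a$ and $\bar a : \Bridge_{\x.A}(\vec a)$ to an element of
\[\Bridge_{\x.B[\bar a@\x/a]}(f_1a_1,\dots,f_ka_k).\]
This is the $\mathsf{extent}$ operator.
\item[(B2)] For types $C_1,\dots,C_k$ and a relation $R$ on them, all apart from $\x$, the type $\Gel_{\x}(\vec C;R)$ has endpoints $C_\e$, and $\Bridge_{\x.\Gel_{\x}(\vec C;R)}(\vec c\,) \simeq R(\vec c\,)$.
\item[(B3)] Bridge abstraction commutes with path abstraction.
\end{enumerate}

\subsection{Sections of propositions}

It is convenient to package a bridge with its endpoints. The type of \emph{sections} of $\x.A$ is
\[
\Sec_{\x}(A) \coloneqq (a_1 : A_1) \times \dots \times (a_k : A_k) \times \Bridge_{\x.A}(\vec a).
\]
A term of type $A$ that depends on $\x$ gives a section, and a section $s$ gives a term $s@\x$ with endpoints $s_\e$. We put $\Prop \coloneqq (A : \U_0) \times \isProp(A)$ and leave its first projection implicit. We write $\leftrightarrow$ for logical equivalence.

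\begin{lem}\label{lem:sec}
The following hold in $\T_K$.
\begin{enumerate}
\item If $A$ is a proposition for $\x$ generic, then so is $\Sec_{\x}(A)$.
\item $\Sec_{\x}(\bot) \leftrightarrow \bot$, and $\Sec_{\x}(A \times B) \leftrightarrow \Sec_{\x}(A) \times \Sec_{\x}(B)$.
\item If $B$ is a proposition for $\x$ and $a : A$ generic, then $\Sec_{\x}((a:A) \to B)$ is logically equivalent to
\[
\prod_\e \big((a : A_\e) \to B_\e\big) \times \big((s : \Sec_{\x}(A)) \to \Sec_{\x}(B[s@\x/a])\big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $h : \isProp(A)$ and let $s,t$ be sections. For each path variable $y$, the term $h\,(s@\x)\,(t@\x)@y$ gives a section, and these form a path from $s$ to $t$. For (2), a section of $\bot$ has an endpoint, and sections of a product are formed componentwise.

The forward direction of (3) is application. Conversely, suppose we have functions $f_\e$ and a map on sections. For each $s$ we get a bridge over $\x.B[s@\x/a]$. Its endpoints lie in propositions, so we can coerce it to a bridge with endpoints $f_\e s_\e$. Now apply (B1).
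\end{proof}

\begin{lem}\label{lem:gel}
Let $p_0,p_1,\dots,p_k : \Prop$ with $p_0 \to p_\e$ for every $\e$. There is a section $s : \Sec_{\x}(\Prop)$ with $s_\e = p_\e$ and $\Sec_{\x}(s@\x) \leftrightarrow p_0$.
\end{lem}
\begin{proof}
Let $G \coloneqq \Gel_{\x}(p_1,\dots,p_k;\,p_0)$, where the relation is constant. By (B2), $\Sec_{\x}(G)$ is equivalent to $p_1 \times \dots \times p_k \times p_0$, hence to $p_0$.

It remains to give a bridge over $\x.\isProp(G)$ whose endpoints are the given proofs $h_\e : \isProp(p_\e)$. We apply (B1) twice. Given bridges $\bar a$ and $\bar b$ over $\x.G$, we then need a bridge over $\x.\Path_G(\bar a@\x,\bar b@\x)$ with endpoints $h_\e a_\e b_\e$. By (B3), this is a path from $\bar a$ to $\bar b$ over the line
\[
y.\Bridge_{\x.G}(h_1a_1b_1@y,\dots,h_ka_kb_k@y).
\]
By (B2) this is a line of propositions, so the path exists.
\end{proof}

\section{Kripke parametricity}\label{sec:kripke}

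\subsection{Sentences and shapes}

We measure strength using the \emph{formulas} of second-order propositional logic.
\[
\phi,\theta \Coloneqq p \mid \bot \mid \phi \wedge \theta \mid \phi \to \theta \mid \forall p.\phi
\]
We define $\top$, $\lnot$, and $\leftrightarrow$ as usual, and $\phi \vee \theta \coloneqq \forall r.(\phi \to r) \to (\theta \to r) \to r$. A formula is \emph{propositional} if its only quantifiers are those hidden in $\vee$. A \emph{sentence} is a closed formula, and $\forall\phi$ is the universal closure of $\phi$.

We read a formula as a type, with variables ranging over $\Prop$. Every formula is then a proposition, and every sentence is an ordinary type. Formulas respect logical equivalence of their variables, by an evident induction.

Let $P$ be a shape, with root $0$. The \emph{faces} of $P$ are the shapes $\up w \coloneqq \{v : v \ge w\}$ for $w \in P$. We write $\Up(P)$ for the Heyting algebra of upward closed subsets, and $\Rightarrow$ for its implication. A valuation $\rho$ in $\Up(P)$ gives each propositional formula a value $\rho(\phi)$, with $\vee$ read as union. The formula is \emph{valid on $P$} if its value is always $P$. The fork $F_k$ is $\{0,1,\dots,k\}$, with $0 < \e$ for $1 \le \e \le k$.

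\begin{defi}
For $w \in P$, we define a formula $w \Vdash \phi$. It has a variable $p_u$ for each free variable $p$ of $\phi$ and each $u \ge w$. Write $\Mon_v(p) \coloneqq \bigwedge_{v \le u \le u'} (p_u \to p_{u'})$.
\begin{align*}
w \Vdash p &\coloneqq p_w \\
w \Vdash \bot &\coloneqq \bot \\
w \Vdash \phi \wedge \theta &\coloneqq (w \Vdash \phi) \wedge (w \Vdash \theta) \\
w \Vdash \phi \to \theta &\coloneqq \textstyle\bigwedge_{v \ge w} \big((v \Vdash \phi) \to (v \Vdash \theta)\big) \\
w \Vdash \forall p.\phi &\coloneqq \textstyle\bigwedge_{v \ge w} \forall (p_u)_{u \ge v}.\ \Mon_v(p) \to (v \Vdash \phi)
\end{align*}
For a sentence $\phi$, we write $P \Vdash \phi$ for $0 \Vdash \phi$. The \emph{parametricity principle} $\Par(P)$ is the schema $\phi \to (P \Vdash \phi)$, where $\phi$ ranges over sentences.
\end{defi}

For $P = F_k$, the formula $0 \Vdash \phi$ says that $\phi$ has a proof at each of $k$ endpoints and that these proofs are related. So $\Par(F_k)$ expresses the $k$-ary free theorem for these types.

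\begin{lem}\label{lem:forcing}
The following are provable in $\T_\emptyset$, assuming that the families assigned to free variables are monotone.
\begin{enumerate}
\item $(w \Vdash \phi) \to (v \Vdash \phi)$ for $v \ge w$.
\item If $w$ is maximal, then $w \Vdash \phi$ is equivalent to $\phi$ with each $p$ replaced by $p_w$.
\item $w \Vdash \forall p^1 \dots \forall p^n.(\theta \to \phi)$ holds if and only if, for every $v \ge w$ and all families $p^1,\dots,p^n$ that are monotone on $\up v$, we have $(v \Vdash \theta) \to (v \Vdash \phi)$.
\item For $(v,w) \in P \times Q$, the formula $(v,w) \Vdash \phi$ is equivalent to $v \Vdash (w \Vdash \phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) are immediate inductions. Unfolding the left side of (3) gives an increasing sequence of worlds, with one family chosen at each. For the forward direction, take all of these worlds to be $v$. For the converse, restrict all the families to the last world.

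Part (4) is by induction on $\phi$. In the case of an implication, both sides are conjunctions over $v' \ge v$ and $w' \ge w$. In the case of $\forall p$, the formula $w \Vdash \forall p.\phi$ is a conjunction over $w' \ge w$ of formulas of the kind in (3), with premise $\Mon_{w'}(p)$. Applying (3) in $P$, we quantify over $v' \ge v$ and families on $\up v' \times \up w'$ that are monotone in the first index. The premise $v' \Vdash \Mon_{w'}(p)$ says that they are monotone in the second.
\end{proof}

\begin{cor}\label{cor:closure}
Over $\T_\emptyset$, the principle $\Par(P)$ implies $\Par(\up w)$ for each $w \in P$. The principles $\Par(P)$ and $\Par(Q)$ together imply $\Par(P \times Q)$. The principle for the one-point shape is provable.
\end{cor}
\begin{proof}
The first and last claims follow from parts (1) and (2) of the lemma. For the second, $\phi$ implies the sentence $Q \Vdash \phi$, which implies $P \Vdash (Q \Vdash \phi)$. Now use part (4).
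\end{proof}

\subsection{What the intervals prove}

\begin{thm}\label{thm:fork}
If $k \in K$, then $\T_K$ proves $\Par(F_k)$.
\end{thm}
\begin{proof}
Let $\phi$ be a formula, and suppose we have a section $s^p : \Sec_{\x}(\Prop)$ for each of its free variables $p$. Write $\phi^{\x}$ for the type $\phi$ with $s^p@\x$ in place of $p$. Each section determines a monotone family on $F_k$, namely $p_\e \coloneqq s^p_\e$ and $p_0 \coloneqq \Sec_{\x}(s^p@\x)$. The latter is a small proposition by Lemma~\ref{lem:sec}(1).

By Lemma~\ref{lem:forcing}(2), the endpoint $(\phi^{\x})_\e$ is equivalent to $\e \Vdash \phi$. We prove by induction on $\phi$, for all choices of sections, that
\[
\Sec_{\x}(\phi^{\x}) \leftrightarrow (0 \Vdash \phi).
\]
For variables this is the definition, and for $\bot$ and $\wedge$ it follows from Lemma~\ref{lem:sec}(2).

For $\phi \to \theta$, Lemma~\ref{lem:sec}(3) gives one implication at each endpoint, together with $\Sec_{\x}(\phi^{\x}) \to \Sec_{\x}(\theta^{\x})$. By the induction hypothesis, these are the conjuncts of $0 \Vdash \phi \to \theta$.

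For $\forall p.\phi$, Lemma~\ref{lem:sec}(3) gives the conjuncts for $v = \e$, together with the type $(s^p : \Sec_{\x}(\Prop)) \to \Sec_{\x}(\phi^{\x})$. By the induction hypothesis, this type says that $0 \Vdash \phi$ holds for every family that comes from a section. Each such family is monotone. By Lemma~\ref{lem:gel}, every monotone family is pointwise equivalent to one of them. We therefore have exactly the conjunct for $v = 0$.

Finally, a proof of a sentence $\phi$ gives a constant section of $\phi$, and hence a proof of $F_k \Vdash \phi$.
\end{proof}

\subsection{What the principles refute}

A valuation $\rho$ in $\Up(P)$ determines \emph{constant families}: we take $p_u$ to be $\top$ if $u \in \rho(p)$, and $\bot$ otherwise.

\begin{lem}\label{lem:constant}
Let $\phi$ be propositional, and assign to its variables the constant families of $\rho$. Then $\T_\emptyset$ proves $w \Vdash \phi$ if $w \in \rho(\phi)$, and refutes it otherwise. In particular, if $\phi$ is not valid on $P$, then $\T_\emptyset$ refutes $P \Vdash \forall\phi$.
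\end{lem}
\begin{proof}
We go by induction on $\phi$. The only case that is not immediate is $\phi \vee \theta$. If $w \in \rho(\phi)$, then every $v \ge w$ forces $\phi$, so the premise $\phi \to r$ gives $r$ at any such $v$. The case $w \in \rho(\theta)$ is symmetric. Otherwise, instantiate $r$ with the constant family of $\rho(\phi) \cup \rho(\theta)$. Both premises hold at $w$ by the induction hypothesis, and the conclusion is $\bot$.

For the last claim, choose $\rho$ with $\rho(\phi) \ne P$, so that $0 \notin \rho(\phi)$.
\end{proof}

Propositional formulas cannot distinguish a shape from a larger shape that collapses onto it. To recognize a shape up to isomorphism, we take a characteristic formula in the manner of Jankov~\cite{Jan63} and add one quantified premise. The extra premise says that there are no propositions other than the named ones.

\begin{defi}
Take a variable $q_U$ for each $U \in \Up(P)$, and write $c$ for the variable $q_{P \setminus \{0\}}$. The \emph{characteristic sentence} of $P$ is $\chi_P \coloneqq \forall \vec q.\ \Delta \wedge H \to c$, where
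\begin{align*}
\Delta &\coloneqq q_P \wedge \textstyle\bigwedge_{U,V} \big(q_{U \cap V} \leftrightarrow q_U \wedge q_V\big) \wedge \bigwedge_{U,V} \big(q_{U \Rightarrow V} \leftrightarrow (q_U \to q_V)\big), \\
H &\coloneqq \forall r.\ \Big(\textstyle\bigwedge_U \big((r \leftrightarrow q_U) \to c\big)\Big) \to c.
\end{align*}
\end{defi}

\begin{lem}\label{lem:chi}
$\T_\emptyset$ refutes $P \Vdash \chi_P$.
\end{lem}
\begin{proof}
Assign to each $q_U$ the constant family of $U$. Then $0 \Vdash \Delta$ by Lemma~\ref{lem:constant}, while $0 \Vdash c$ is $\bot$. It therefore suffices to prove $0 \Vdash H$, for which we use Lemma~\ref{lem:forcing}(3).

Let $r$ be monotone on $\up v$, and suppose that $v$ forces the premise of $H$. If $v \ne 0$, then $v \Vdash c$ holds. If $v = 0$, our goal is $\bot$, so we may assume that each of the finitely many propositions $r_u$ is decided. The set $U$ of those $u$ for which $r_u$ holds is upward closed, and $0 \Vdash r \leftrightarrow q_U$. The premise now gives $0 \Vdash c$, which is $\bot$.
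\end{proof}

\section{A semantics in cubes of arbitrary shape}\label{sec:model}

Fix a set $K$ of arities and a set $\Q$ of shapes. Let $\T_{K,\Q}$ be $\T_K$ together with the axioms $\Par(Q)$ for $Q \in \Q$. Let $\langle K,\Q\rangle$ be the class of shapes isomorphic to a finite product in which each factor is either a fork $F_k$ with $k \in K$ or a face of a member of $\Q$.

We build a model of $\T_{K,\Q}$ in which only the shapes of $\langle K,\Q \rangle$ occur. We work in classical set theory, with enough inaccessible cardinals to interpret the universes.

\subsection{The cube category}

Let $\D$ be the disjoint union of the forks $F_k$ for $k \in K$ and the members of $\Q$. We call its maximal elements \emph{constants} and its other elements \emph{sorts}.

\begin{defi}
An object $\Psi$ of $\square_\D$ is a finite set of variables, each with a sort. A morphism $\psi : \Psi' \to \Psi$ assigns to each variable of $\Psi$, of sort $a$, either a constant above $a$ or a variable of $\Psi'$ whose sort is at least $a$. No variable of $\Psi'$ may be used twice. Composition is substitution.
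\end{defi}

When $\D = F_2$, this is the affine cube category. The \emph{shape of $\Psi$} is
\[
F_\Psi \coloneqq \prod_{x \in \Psi} \up\mathrm{sort}(x),
\]
which belongs to $\langle K,\Q\rangle$. A morphism $\psi$ induces a monotone map $\psi_* : F_{\Psi'} \to F_\Psi$, functorially. The $x$-coordinate of $\psi_*(w)$ is $\psi(x)$ if this is a constant, and $w(\psi(x))$ otherwise. We put $\rt(\psi) \coloneqq \psi_*(0)$.

\begin{lem}\label{lem:cube}
Let $\psi : \Psi' \to \Psi$ be a morphism.
\begin{enumerate}
\item The image of $\psi_*$ is $\up\rt(\psi)$.
\item Each $w \in F_\Psi$ is the root of a morphism $\iota_w : \Psi_w \to \Psi$ that induces an isomorphism $F_{\Psi_w} \cong \up w$.
\item We have $\psi = \iota_w \sigma$, where $w = \rt(\psi)$ and $\sigma$ is a split epimorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because no variable is used twice, so the coordinates vary independently. For (2), let $\Psi_w$ contain those $x$ for which $w(x)$ is a sort, now with that sort. The morphism $\iota_w$ sends these variables to themselves and every other $x$ to the constant $w(x)$.

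For (3), let $\sigma$ send $x \in \Psi_w$ to the variable $\psi(x)$, which has the same sort. A section of $\sigma$ sends each $\psi(x)$ back to $x$, and sends each unused variable to some constant above its sort.
\end{proof}

\subsection{Type formers}

Let $\square_c$ be the cartesian cube category. We work with presheaves on $\square_c \times \square_\D$, taking all monomorphisms as cofibrations. We write objects of the base category as $(\Phi,\Psi)$ and call them \emph{stages}.

\begin{prop}\label{prop:model}
These presheaves, with Kan families as types, form a model of $\T_K$.
\end{prop}
\begin{proof}
For $\D = F_2$ this is the model of~\cite[\S6]{CH21}. We check that the same construction applies. The cubical part is~\cite[Theorem~1]{ABCFHL}, which gives univalent universes of small Kan families, closed under the cubical type formers. As observed in~\cite[\S6.1]{CH21}, that theorem needs only products with the path interval. These come from the factor $\square_c$.

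We interpret the interval of arity $k$ by a variable $\x$ whose sort is the root of $F_k$. Since $F_k$ is a connected component of $\D$, a morphism sends $\x$ either to one of $k$ constants or to a variable of the same sort. A morphism $\Psi' \to (\Psi,\x)$ is thus such a term $\bm r$, together with a morphism $\Psi' \setminus \bm r \to \Psi$.

This adjunction, and the distinction between constants and variables, are all that~\cite[\S\S6.2--6.3]{CH21} use. Variables of the other sorts are carried along just as path variables are, and may be exchanged with $\x$. Explicitly, the formers are as follows.
\begin{itemize}
\item An element of $\Bridge_{\x.A}(\vec M)$ at $(\Phi,\Psi)$ is an element of $A$ at $(\Phi,(\Psi,\x))$ with endpoints $\vec M$.
\item An element of $\Gel_{\bm r}(\vec C;R)$ is an element of $C_\e$ if $\bm r$ is the constant $\e$. Otherwise it is a tuple $(c_1,\dots,c_k,t)$ at $(\Phi,\Psi \setminus \bm r)$, with $t$ in $R(\vec c\,)$.
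\item The $\mathsf{extent}$ operator selects an endpoint clause if $\bm r$ is a constant. Otherwise it abstracts the variable $\bm r$.
\end{itemize}
The Kan operations are those of~\cite{CH21}, with one tube or component for each endpoint. Both type formers preserve smallness, so the universes are closed under them.
\end{proof}

We call this the \emph{standard model}. In it, the stages at which a type is inhabited form an upward closed set of faces.

\begin{lem}\label{lem:support}
Let $A$ be a Kan family over the representable presheaf on $(\Phi,\Psi)$. There is a set $\supp(A) \in \Up(F_\Psi)$ such that $A$ is inhabited at $(\tau,\psi)$ if and only if $\rt(\psi) \in \supp(A)$.
\end{lem}
\begin{proof}
By coercion, we can change the terms of $\tau$ to $0$, one at a time, without affecting whether $A$ is inhabited. Restriction along a split epimorphism does not affect this either. Hence inhabitation depends only on $\psi$ and, by Lemma~\ref{lem:cube}(3), only on $\rt(\psi)$. The resulting set is upward closed because $\iota_v$ factors through $\iota_w$ when $v \ge w$.
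\end{proof}

\subsection{A universe of rigid types}

We would like propositions to be determined by their supports. For arbitrary Kan propositions there is an obstacle, since elements chosen at each stage need not be natural in the symmetries of the cubes. We avoid it by shrinking the lowest universe.

Call a Kan family \emph{rigid} if every path in one of its fibers is constant. That is, an element that lies over a base element degenerate in a path variable is itself degenerate in that variable. Call a family \emph{subterminal} if each fiber has at most one element.

\begin{prop}\label{prop:rigid}
If we interpret $\U_0$ by the rigid small Kan families and leave the other universes unchanged, we still have a model of $\T_K$.
\end{prop}
\begin{proof}
Rigidity is stable under substitution and can be checked on representables. It therefore defines a subpresheaf of the standard $\U_0$. We check that this subpresheaf is closed under the type formers.

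In the extensional language of the presheaf topos, rigidity says that every map from the path interval into the type is constant. This property holds for constant presheaves. It passes to sums, dependent pairs, subobjects, and dependent functions with rigid codomain. That covers $\Path$-types. It also covers $\mathsf{V}$- and $\mathsf{Glue}$-types, whose elements are pairs of a partial and a total element satisfying an equation.

A path in a fiber of a $\Bridge$-type is a path in a fiber of the underlying family, at a stage with one more bridge variable. A path in a fiber of a $\Gel$-type consists of paths in its components. So both formers preserve rigidity.

Composition in the universe forms a $\mathsf{Glue}$-type from the given types. It therefore restricts to the subpresheaf, which is thus a Kan type in $\U_1$. All equations are inherited from the standard model.
\end{proof}

We call this the \emph{rigid model}. A rigid proposition is subterminal, because the path between any two of its elements is constant. Conversely, each $V \in \Up(F_\Psi)$ defines a subterminal family with support $V$. Its Kan operations exist because membership does not depend on the path coordinates. So the elements of $\Prop$ at $(\Phi,\Psi)$ are subterminal, and their supports are exactly the members of $\Up(F_\Psi)$.

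\subsection{Truth in the rigid model}

Let $\rho$ be a valuation in $\Up(F_\Psi)$. For $\psi : \Psi' \to \Psi$, write $\rho\psi$ for its inverse image under $\psi_*$. We define $\Psi,\rho \models \phi$ as follows.
\begin{itemize}
\item $p$ holds if $0 \in \rho(p)$, the formula $\bot$ never holds, and $\wedge$ is conjunction.
\item $\phi \to \theta$ holds if, for every $\psi : \Psi' \to \Psi$, whenever $\Psi',\rho\psi \models \phi$ we have $\Psi',\rho\psi \models \theta$.
\item $\forall p.\phi$ holds if $\Psi',(\rho\psi, p \mapsto V) \models \phi$ for every $\psi : \Psi' \to \Psi$ and every $V \in \Up(F_{\Psi'})$.
\end{itemize}

\begin{lem}\label{lem:truth}
In the rigid model, every formula denotes a subterminal family. It is inhabited at an environment of stage $(\Phi,\Psi)$ if and only if $\Psi,\rho \models \phi$, where $\rho$ lists the supports of the variables.
\end{lem}
\begin{proof}
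We go by induction on $\phi$. A function type with subterminal codomain is subterminal, and the naturality condition on its elements is vacuous. It is therefore inhabited exactly when the codomain is inhabited for every restriction of the stage and every argument there. For $\forall$, we use the description of $\Prop$ above.
\end{proof}

Truth is preserved by restriction. Every $\Psi$ has morphisms to and from the empty context, so a sentence holds either everywhere or nowhere. In the first case we call it \emph{true}.

We also have the analogue of Lemma~\ref{lem:forcing}(3), with the same proof. A formula $\forall \vec p.(\theta \to \phi)$ holds at $\Psi$ if and only if $\theta$ implies $\phi$ at every $\psi : \Psi' \to \Psi$, for all values of $\vec p$ in $\Up(F_{\Psi'})$.

\begin{lem}\label{lem:propositional}
For propositional $\phi$, we have $\Psi',\rho\psi \models \phi$ if and only if $\rt(\psi) \in \rho(\phi)$.
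\end{lem}
\begin{proof}
We go by induction on $\phi$, for all $\psi$ at once. For implication, Lemma~\ref{lem:cube}(1,2) shows that the roots of the composites $\psi\psi'$ range over exactly $\up\rt(\psi)$.

For $\phi \vee \theta$, if $\rt(\psi)$ lies in $\rho(\phi)$ or $\rho(\theta)$, then the corresponding premise gives $r$ at every later stage. Conversely, instantiate $r$ with $\psi_*^{-1}(\rho(\phi) \cup \rho(\theta))$.
\end{proof}

\begin{prop}\label{prop:par}
The rigid model satisfies $\Par(Q)$ for each $Q \in \Q$. It is therefore a model of $\T_{K,\Q}$.
\end{prop}
\begin{proof}
For $b \in Q$, let $\Psi \cdot b$ be $\Psi$ extended by a fresh variable of sort $b$, or $\Psi$ itself if $b$ is a constant. Then $F_{\Psi \cdot b} = F_\Psi \times \up b$. An upward closed subset of this product is an increasing family, indexed by $u \ge b$, of upward closed subsets of $F_\Psi$. So a valuation $\rho$ at $\Psi \cdot b$ is the same as a valuation $\hat\rho$ at $\Psi$ of the variables $p_u$ that satisfies each $\Mon_b(p)$. We claim that
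\[
\Psi \cdot b, \rho \models \phi \quad\text{if and only if}\quad \Psi,\hat\rho \models (b \Vdash \phi).
\]

Up to an isomorphism of its domain, every morphism into $\Psi \cdot b$ has the form $\Psi' \cdot b' \to \Psi \cdot b$, given by some $\psi : \Psi' \to \Psi$ and some $b' \ge b$. Indeed, the fresh variable is sent to a constant $b'$ or to a variable of sort $b'$. In the second case that variable is used nowhere else. Conversely, every pair $(\psi,b')$ gives a morphism. It acts on shapes by $\psi_*$ and the inclusion $\up b' \subseteq \up b$.

The claim now follows by induction on $\phi$. The cases of variables, $\bot$, and $\wedge$ are immediate. For an implication, both sides quantify over pairs $(\psi,b')$. For $\forall p$, both sides quantify over such pairs and over increasing families in $\Up(F_{\Psi'})$ indexed by $\up b'$.

A true sentence $\phi$ holds at $\emptyset \cdot 0$, where $0$ is the root of $Q$. By the claim, $Q \Vdash \phi$ holds at $\emptyset$, so it is true.
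\end{proof}

\section{The classification}\label{sec:class}

\subsection{Logical relations}

\begin{thm}\label{thm:main}
For every shape $P$, the following are equivalent.
\begin{enumerate}
\item $P \in \langle K,\Q\rangle$.
\item $\T_{K,\Q}$ proves every instance of $\Par(P)$.
\item $\T_{K,\Q}$ proves $\lnot\chi_P$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:fork} and Corollary~\ref{cor:closure} show that (1) implies (2). Lemma~\ref{lem:chi} shows that (2) implies (3).

Assume (3). By Proposition~\ref{prop:par}, the sentence $\chi_P$ is not true in the rigid model. So there are $\Psi$ and $\rho$ at which $\Delta$ and $H$ hold and $c$ does not. Choose them so that $F_\Psi$ is as small as possible.

For $w \ne 0$, the formulas $\Delta$ and $H$ still hold after restriction along $\iota_w$, and the shape of $\Psi_w$ is smaller. So $c$ holds there. This shows that
\[
\rho(c) = F_\Psi \setminus \{0\}.
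\]

Define $h : \Up(P) \to \Up(F_\Psi)$ by $h(U) \coloneqq \rho(q_U)$. Since $\Delta$ holds, Lemma~\ref{lem:propositional} shows that $h$ preserves the top element, $\cap$, and $\Rightarrow$. In particular, $h$ is monotone.

The map $h$ also reflects the order. If $U \not\subseteq V$, then $U \Rightarrow V$ is contained in $P \setminus \{0\}$. Hence $h(U) \Rightarrow h(V)$ is contained in $\rho(c)$, and so $h(U) \not\subseteq h(V)$.

Next, $h$ is surjective. Suppose that $V \in \Up(F_\Psi)$ is not in its image, and instantiate $H$ with $r \mapsto V$. For each $U$, the value of $r \leftrightarrow q_U$ omits the root, so it is contained in $\rho(c)$. By Lemma~\ref{lem:propositional} the premise of $H$ holds. Then $c$ holds, contrary to our choice.

Thus $\Up(P) \cong \Up(F_\Psi)$. A finite poset is determined by its lattice of upward closed sets, so $P \cong F_\Psi$. This shape belongs to $\langle K,\Q\rangle$.
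\end{proof}

\begin{cor}\label{cor:arity}
\leavevmode
\begin{enumerate}
\item Every ordinary type inhabited in $\T_K$ is inhabited in $\T_L$ if and only if $K \subseteq L$.
\item No $\T_K$ proves the parametricity principle for the three-element chain.
\item If $\Q$ is finite, then $\T_{K,\Q}$ fails to prove the parametricity principle for some chain, whatever $K$ is.
\end{enumerate}
\end{cor}
\begin{proof}
A product of two shapes, each with more than one element, contains both a three-element chain and two incomparable elements. So neither a fork nor a chain is such a product.

For (1), it follows that $F_k \in \langle L,\emptyset\rangle$ only if $k \in L$. Thus for $k \in K \setminus L$, the type $\lnot\chi_{F_k}$ is inhabited in $\T_K$ and not in $\T_L$. The converse is clear. For (2) and (3), a chain with at least three elements is not a fork, and a long enough chain is not a face of any member of a finite $\Q$.
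\end{proof}

\subsection{Classical principles}

Let $\Log(K,\Q)$ be the set of propositional formulas that are valid on every shape in $\langle K,\Q\rangle$.

\begin{thm}\label{thm:logic}
If a propositional formula $\phi$ is not in $\Log(K,\Q)$, then $\T_{K,\Q}$ refutes $\forall\phi$. The sentences $\forall\phi$ for $\phi \in \Log(K,\Q)$ are jointly consistent with $\T_{K,\Q}$.
\end{thm}
\begin{proof}
Suppose $\phi$ is not valid on some $P \in \langle K,\Q\rangle$. The theory proves $\Par(P)$ by Theorem~\ref{thm:main}, and it refutes $P \Vdash \forall\phi$ by Lemma~\ref{lem:constant}. So it refutes $\forall\phi$.

If instead $\phi \in \Log(K,\Q)$, then $\phi$ is valid on every $F_\Psi$. By Lemma~\ref{lem:propositional}, the sentence $\forall\phi$ is true in the rigid model.
\end{proof}

\begin{rem}
Our encoding of disjunction loses nothing here. In a theory with small propositional truncations, $\phi \vee \theta$ is equivalent to $\|\phi + \theta\|$ for small $\phi$ and $\theta$, so the refutations apply to that reading.

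In the rigid model, $\phi \vee \theta$ is a union of subobjects, and it eliminates into every Kan proposition. Given maps $f$ and $g$ out of $\phi$ and $\theta$, we correct $g$ by a composition along the cofibration $\phi$. The result agrees with $f$ on the intersection, so the two maps glue.
\end{rem}

The logic of the finite powers of $F_2$ is known as $\mathsf{Cheq}$~\cite{BBG03,Lit04}. So a propositional law is consistent with Cavallo and Harper's theory exactly when it belongs to $\mathsf{Cheq}$. At the other extreme, let $\Q$ contain all shapes. By the finite model property of intuitionistic logic~\cite{CZ97}, we obtain a consistent theory that refutes every non-intuitionistic law.

To compare the cases in between, we use the edges of a product of shapes. A \emph{vertex} is a maximal element. An \emph{edge} is an element with one coordinate at the root and all others maximal. We can pass from any vertex to any other by changing one coordinate at a time. Consequently, a set of vertices that contains all or none of the vertices above each edge contains all or none of the vertices.

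Let $w_k$ be the propositional form of $W_k$.
\[
w_k \coloneqq \Big(\bigwedge_{i<j} \lnot(p_i \wedge p_j)\Big) \to \Big(\bigwedge_i (\lnot p_i \to \lnot q \vee \lnot\lnot q)\Big) \to \lnot q \vee \lnot\lnot q
\]

\begin{lem}\label{lem:vote}
Let $k \ge 2$. The formula $w_k$ is valid on every product of shapes that each have fewer than $k$ maximal elements. It is not valid on $F_l$ for any $l \ge k$.
\end{lem}
\begin{proof}
A face of such a product is again such a product, so we may assume that the premises hold at the root. The formula $\lnot q \vee \lnot\lnot q$ holds at a point exactly when $q$ is constant on the vertices above it.

An edge lies below fewer than $k$ vertices, and each vertex satisfies at most one $p_i$. So some $\lnot p_i$ holds at the edge, and the second premise makes $q$ constant on its vertices. Hence $q$ is constant on all vertices, and the conclusion holds.

On $F_l$, take $p_i \mapsto \{i\}$ and $q \mapsto \{1\}$. Each $\lnot p_i$ holds only at vertices, so both premises hold at the root. The conclusion fails there.
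\end{proof}

\begin{cor}
The logics $\Log(\{k\},\emptyset)$ are pairwise distinct. If $K$ and $\Q$ are finite, then some non-intuitionistic law is consistent with $\T_{K,\Q}$. Scott's law
\[
((\lnot\lnot p \to p) \to p \vee \lnot p) \to \lnot p \vee \lnot\lnot p
\]
is consistent with $\T_K$ for every $K$, although it is not intuitionistically valid.
\end{cor}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:vote} and Theorem~\ref{thm:logic}.

Suppose the premise of Scott's law holds at the root of a product of forks and the conclusion fails. Then $p$ is not constant on the vertices above some edge. The points strictly above that edge are vertices, and $\lnot\lnot p$ fails at the edge itself. So $\lnot\lnot p \to p$ holds at the edge. The premise gives $p \vee \lnot p$ there, a contradiction. As faces of such products are again such products, the law is valid on all of them.

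It fails on the shape $\{0,a,b,d\}$ with $0 < a < b$ and $0 < d$, when $p \mapsto \{b\}$.
\end{proof}

\subsection{The majority vote}

We return to the type $W_k$ of the introduction. Its conclusion is subterminal even when its arguments are arbitrary types. We can therefore use the standard model, with no change to the universes.

\begin{thm}\label{thm:vote}
Let $k \ge 2$, and form $W_k$ over any universe. If $K$ contains an arity $l \ge k$, then $\T_K$ proves $\lnot W_k$. Otherwise $W_k$ is inhabited in the standard model with $\Q = \emptyset$.

In particular, ternary internal parametricity proves $\lnot W_3$. The binary theory does not, and neither does any extension of it that the presheaf model of~\cite{CH21} interprets.
\end{thm}
\begin{proof}
For $q : \Prop$, the type $\Dec(q)$ is a small proposition, so it is logically equivalent to $\lnot q \vee \lnot\lnot q$. Hence $W_k$ implies $\forall w_k$. If $l \in K$ and $l \ge k$, this sentence is refuted by Lemma~\ref{lem:vote} and the first part of Theorem~\ref{thm:logic}.

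Now suppose that all arities in $K$ are less than $k$. In the standard model, a negation $\lnot A$ is subterminal. It is inhabited exactly when no restriction of $A$ is, so $\supp(\lnot A) = \supp(A) \Rightarrow \emptyset$. The types $\lnot B$ and $\lnot\lnot B$ are never inhabited at the same stage, so $\Dec(B)$ is subterminal too. To inhabit $W_k$, it therefore suffices to show that $\Dec(B)$ is inhabited at each stage $(\Phi,\Psi)$ where we are given the types $A_i$ and $B$ and the two premises.

Consider the valuation $p_i \mapsto \supp(A_i)$ and $q \mapsto \supp(B)$ in $\Up(F_\Psi)$. The support of a product is the intersection of the supports, and that of a sum is their union. A function gives an inclusion of the support of its domain in that of its codomain. So both premises of $w_k$ hold at the root. By Lemma~\ref{lem:vote} the conclusion holds there, which says that $\Dec(B)$ is inhabited.
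\end{proof}

The counterexample does not depend on having primitive sums or an empty type. If we curry the products in $W_k$ and replace $\bot$ and $+$ by their Church encodings, we get a logically equivalent type built only from $\to$ and quantification over $\U$. The conjecture thus fails already for types of predicative System~F.

\section{Structural intervals}\label{sec:structural}

Besides its arity, a bridge interval has a second design parameter, which is whether it admits contraction. Cavallo and Harper give informal reasons for making it affine. They also suspect that the structural model of Weaver and Licata~\cite{WL20} has no universe whose bridges are relations~\cite[\S\S2.4,~7.1]{CH21}. Propositions are enough to decide this question as well.

We treat a structural interval as a set $I$ with points $0 \ne 1$, as one can in the bisimplicial and bicubical models. A bridge over a family is then a section of that family with given endpoints. Suppose that a universe contains the propositions and satisfies relativity for $I$. We obtain two consequences.
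\begin{enumerate}
\item[(i)] Two families of propositions over $I$ are pointwise equivalent whenever they agree at $0$, agree at $1$, and agree on whether they have a section. These three propositions determine the relation that a family represents.
\item[(ii)] Some family over $I$ is inhabited at $0$ and at $1$ but has no section. It is the family that represents the empty relation between unit types.
\end{enumerate}

\begin{thm}\label{thm:structural}
In univalent type theory with propositional truncation, \textup{(i)} and \textup{(ii)} are contradictory.
\end{thm}
\begin{proof}
Let $\partial(i) \coloneqq (i = 0) + (i = 1)$, which is a proposition. If $\partial$ had a section, then so would every family inhabited at both endpoints. By (ii), it has none.

The family $\lnot\partial$ and the constant family $\bot$ are false at both endpoints, so neither has a section. By (i) they are equivalent. Thus $\lnot\lnot\partial(j)$ holds for every $j : I$.

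Fix $j$, and let $A_j(i) \coloneqq \|\partial(i) + (i = j)\|$. A section of $A_j$ together with a proof of $\partial(j)$ would give a section of $\partial$. Since $\lnot\lnot\partial(j)$ holds, $A_j$ has no section. Both $A_j$ and $\partial$ are true at the endpoints, so they are equivalent by (i).

Now $A_j(j)$ holds, so $\partial(j)$ holds. As $j$ was arbitrary, $\partial$ has a section, a contradiction.
\end{proof}

The proof uses contraction when it evaluates $A_j$ at $j$. With an affine interval, $A_j$ can be applied only to variables apart from $j$.

\section{Related and future work}\label{sec:related}

\subsection{Related work}

Our theories and the standard model are those of Cavallo and Harper~\cite{CH21}, built on~\cite{BCM15,ABCFHL}, with the number of endpoints allowed to vary. Binary internal parametricity has since been given an interval-free presentation~\cite{ACKS24} and an implementation in Cubical Agda~\cite{VND24}. Van Muylder, Nuyts, and Devriese study the nullary case~\cite{VND25}, which we exclude because our arguments use endpoints. Moeneclaey relates general notions of parametricity to generalized cube categories~\cite{Moe22}, and our $\square_\D$ is in the same spirit. We know of no earlier comparison of what the resulting type theories prove.

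The conflict between parametricity and classical logic is explored by Booij, Escard\'o, Lumsdaine, and Shulman~\cite{BELS16}. The refutation of the weak excluded middle in~\cite[\S3.3]{CH21} corresponds to the case $k = 2$ of Theorem~\ref{thm:vote}. Our translation $w \Vdash \phi$ is ordinary Kripke forcing. Shulman's inverse diagram models~\cite{Shu15} give its proof-relevant counterpart.

The use of ternary relations to exclude parallel behavior comes from the study of sequentiality~\cite{Sie92}. That work concerns relations that are not iterated, and iteration is the point at issue in the conjecture.

The combinatorics of Section~\ref{sec:class} is familiar in the study of intermediate logics. Powers of the two-pronged fork were introduced there by van Benthem, Bezhanishvili, and Gehrke~\cite{BBG03}, and Litak observed that they validate Scott's law~\cite{Lit04}. Connectedness arguments like that of Lemma~\ref{lem:vote} exclude the three-pronged fork in the logic of convex polyhedra~\cite{ABGM}. The premise $\Delta$ of $\chi_P$ is Jankov's~\cite{Jan63}. What is new here is that these logics measure the strength of parametric type theory, together with the classification of Theorem~\ref{thm:main}.

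Riehl showed that the bisimplicial model of directed type theory has no universe whose arrows are relations~\cite{Rie18}. Nuyts and Devriese analyze the role of affinity for $\Gel$-like types by means of the transpension~\cite{ND24}. Theorem~\ref{thm:structural} gives an internal argument that does not depend on a model.

\subsection{Future work}

We have added shapes other than forks only as axioms about propositions. The category $\square_\D$ suggests proof-relevant primitives for them, with intervals whose faces are themselves intervals. A computational interpretation of those primitives would internalize Kripke and step-indexed logical relations. By Corollary~\ref{cor:arity}, the existing primitives cannot derive their parametricity principles.

Our rigid model keeps higher inductive types out of the lowest universe. We expect that a model in injectively fibrant presheaves would remove this restriction from Theorems~\ref{thm:main} and~\ref{thm:logic}, but we have not verified the cubical rules in such a model. We have also not addressed the question, raised in~\cite{CH21}, of transferring theorems proved by parametricity to non-parametric type theory.

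\begin{thebibliography}{ABCFHL}

\bibitem[ABCFHL]{ABCFHL} C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper, K.-B.~Hou (Favonia), and D.~R.~Licata. Syntax and models of Cartesian cubical type theory. \emph{Math. Struct. Comput. Sci.} 31(4), 2021.

\bibitem[ABGM]{ABGM} S.~Adam-Day, N.~Bezhanishvili, D.~Gabelaia, and V.~Marra. The intermediate logic of convex polyhedra. Preprint, 2023.

\bibitem[ACKS24]{ACKS24} T.~Altenkirch, Y.~Chamoun, A.~Kaposi, and M.~Shulman. Internal parametricity, without an interval. \emph{Proc. ACM Program. Lang.} 8(POPL), 2024.

\bibitem[AM01]{AM01} A.~W.~Appel and D.~McAllester. An indexed model of recursive types for foundational proof-carrying code. \emph{ACM Trans. Program. Lang. Syst.} 23(5), 2001.

\bibitem[BBG03]{BBG03} J.~van Benthem, G.~Bezhanishvili, and M.~Gehrke. Euclidean hierarchy in modal logic. \emph{Studia Logica} 75, 2003.

\bibitem[BCM15]{BCM15} J.-P.~Bernardy, T.~Coquand, and G.~Moulin. A presheaf model of parametric type theory. \emph{Electron. Notes Theor. Comput. Sci.} 319, 2015.

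\bibitem[BELS16]{BELS16} A.~B.~Booij, M.~H.~Escard\'o, P.~L.~Lumsdaine, and M.~Shulman. Parametricity, automorphisms of the universe, and excluded middle. In \emph{TYPES 2016}.

\bibitem[CH21]{CH21} E.~Cavallo and R.~Harper. Internal parametricity for cubical type theory. \emph{Log. Methods Comput. Sci.} 17(4), 2021. arXiv:2005.11290.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem[Jan63]{Jan63} V.~A.~Jankov. The relationship between deducibility in the intuitionistic propositional calculus and finite implicational structures. \emph{Soviet Math. Dokl.} 4, 1963.

\bibitem[JT93]{JT93} A.~Jung and J.~Tiuryn. A new characterization of lambda definability. In \emph{TLCA 1993}.

\bibitem[Lit04]{Lit04} T.~Litak. Some notes on the superintuitionistic logic of chequered subsets of $\mathbb{R}^\infty$. \emph{Bull. Sect. Logic} 33(2), 2004.

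\bibitem[Moe22]{Moe22} H.~Moeneclaey. Notions of parametricity as monoidal models for type theory. arXiv:2209.01085, 2022.

\bibitem[ND24]{ND24} A.~Nuyts and D.~Devriese. Transpension: the right adjoint to the Pi-type. \emph{Log. Methods Comput. Sci.} 20(2), 2024.

\bibitem[Rey83]{Rey83} J.~C.~Reynolds. Types, abstraction and parametric polymorphism. In \emph{Information Processing 83}, 1983.

\bibitem[Rie18]{Rie18} E.~Riehl. On the directed univalence axiom. Talk at the Joint Mathematics Meetings, 2018.

\bibitem[Shu15]{Shu15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Struct. Comput. Sci.} 25(5), 2015.

\bibitem[Sie92]{Sie92} K.~Sieber. Reasoning about sequential functions via logical relations. In \emph{Applications of Categories in Computer Science}, Cambridge University Press, 1992.

\bibitem[VND24]{VND24} A.~Van Muylder, A.~Nuyts, and D.~Devriese. Internal and observational parametricity for Cubical Agda. \emph{Proc. ACM Program. Lang.} 8(POPL), 2024.

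\bibitem[VND25]{VND25} A.~Van Muylder, A.~Nuyts, and D.~Devriese. Nominal type theory by nullary internal parametricity. arXiv:2512.09464, 2025.

\bibitem[Wad89]{Wad89} P.~Wadler. Theorems for free! In \emph{FPCA 1989}.

\bibitem[WL20]{WL20} M.~Z.~Weaver and D.~R.~Licata. A constructive model of directed univalence in bicubical sets. In \emph{LICS 2020}.

\end{thebibliography}

\end{document}
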